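\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{{\rm d}}
\newcommand{\dTV}{\operatorname{d}_{\rm TV}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\title{A short proof of the Edgeworth expansion on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a random variable of variance one in the $p$-th Wiener chaos.
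Mansanarez, Poly and Swan proved that the Gaussian law, corrected by Hermite
terms of degree at most $4m-1$, approximates the law of $F$ in total variation
with an error of order $(\Var\Gamma(F,F))^{(m+1)/2}$, where $\Gamma$ is the
carr\'e-du-champ operator. We give a short proof of this theorem. It iterates
the ordinary first-order Stein equation, and bounds the resulting terms by the
Cauchy--Schwarz inequality and a count of disjoint edges in a graph. It needs no
semigroup, no resolvent and no smoothing of test functions. The same proof shows
that degree $3m$ is enough, as in the classical central limit theorem. For $p=2$
this degree cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

An Edgeworth expansion sharpens a central limit theorem by multiplying the
Gaussian density by a polynomial, so that each new group of terms gains one
power of a small parameter. For a normalized sum of $n$ i.i.d.\ random
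variables, under moment and regularity conditions, this parameter is $n^{-1/2}$,
and a polynomial of degree $3m$ leaves an error of order $n^{-(m+1)/2}$; see
\cite{BR1976}. This paper concerns the corresponding statement on the $p$-th
Wiener chaos $\WW_p$.

\subsection{The Fourth Moment Theorem and the small parameter}
Nualart and Peccati \cite{NP2005} discovered that a sequence of variance one in
$\WW_p$ is asymptotically Gaussian exactly when its fourth cumulant $\kappa_4$
tends to zero. Nourdin and Peccati \cite{NP2009} then combined Stein's method
with Malliavin calculus to bound the total variation distance to the Gaussian
law by a multiple of $(\Var\Gamma(F,F))^{1/2}$, a quantity comparable to
$\kappa_4(F)^{1/2}$. An expansion to every order in this parameter was obtained
by Mansanarez, Poly and Swan \cite{MPS2025}.

\subsection{Main result}
Let $H_k$ be the $k$-th Hermite polynomial. For $F\in\WW_p$ with $\E[F^2]=1$,
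write $\prob_F$ for the law of $F$, and $\gam_F^{M}$ for the signed measure with
density
\[
 x\longmapsto \frac{e^{-x^2/2}}{\sqrt{2\pi}}
 \Bigl(1+\sum_{k=3}^{M}\frac{\E[H_k(F)]}{k!}\,H_k(x)\Bigr).
\]

\begin{theorem}\label{thm:main}
Let $p,m\geq1$ and $M\geq 3m$ be integers. There is a constant $C_{p,m,M}$ such
that every $F\in\WW_p$ with $\E[F^2]=1$ satisfies
\begin{equation}\label{eq:main}
 \dTV(\prob_F,\gam_F^{M})\leq C_{p,m,M}\,
 \bigl(\Var\Gamma(F,F)\bigr)^{\frac{m+1}{2}}.
\end{equation}
\end{theorem}

Since $4m-1\geq3m$, one may take $M=4m-1$, and this is exactly
\cite[Theorem~1.2]{MPS2025}. For $m\geq2$, the choice $M=3m$ gives the same
accuracy with fewer terms. No smaller degree works for all chaoses:

\begin{proposition}\label{prop:sharp}
If $p=2$ and $M<3m$, then \eqref{eq:main} does not hold with any constant
independent of $F$.
\end{proposition}

\subsection{Comparison with literature}
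The closest works, and the ideas we take from them, are as follows.
\begin{itemize}
\item From \cite{MPS2025} we keep the idea of splitting a test function into a
polynomial and a part of high Hermite rank. There, the second part is handled by
inverting polynomials in the one-dimensional Ornstein--Uhlenbeck operator. This
calls for a study of its resolvents at negative parameters (convergence, growth,
commutation with derivatives, continuity) and for a regularization argument. We
replace all of this by Lemmas \ref{lem:stein} and \ref{lem:size} below. The
spectral proof has an advantage that ours lacks: it also covers chaoses of
Markov diffusion operators \cite[Section~7]{MPS2025}, whereas we use the
Gaussian product formula. Mansanarez \cite{Man2026} has extended the spectral
method to finite sums of chaoses.

\item Solving Stein's equation repeatedly to obtain expansions goes back to
Barbour \cite{Bar1986}. On Wiener chaos, Nourdin and Peccati \cite{NP2015}
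perform three such steps to prove the optimal fourth moment theorem, using the
estimates of \cite{BBNP2012} on the first few iterated gradients. We follow this
route. It was set aside in \cite[Section~4]{MPS2025} for want of bounds on
iterated gradients of arbitrary order.

\item Schulte and Th\"ale \cite{ST2016} estimate the cumulants of $F$ by
combining the diagram formula with lower bounds on the matching number of
regular multigraphs. Lemma \ref{lem:size} is their idea, applied also to
diagrams with free legs. We only need a weak matching bound, which we prove in a
few lines.
\end{itemize}
What we add is the observation that one class of diagrams is preserved by the
Stein iteration, and that a crude estimate on this class already gives the sharp
expansion.

\section{Structure of the paper}

Section \ref{s:prelim} recalls the standard tools. Section \ref{s:overview}
reduces Theorem \ref{thm:main} to two estimates, which are proved in Section
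\ref{s:proof}. Proposition \ref{prop:sharp} is proved in the appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
Throughout, $N$ is a standard Gaussian variable. The Hermite polynomials satisfy
$H_0=1$, $H_{k+1}=xH_k-H_k'$ and $H_{k+1}'=(k+1)H_k$. They are orthogonal for
the law of $N$, with $\E[H_k(N)^2]=k!$. For $\varphi:\R\to\R$ and $d\in\N$, put
\[
 \|\varphi\|_{(d)}:=\sup_{x\in\R}\frac{|\varphi(x)|}{(1+|x|)^{d}}.
\]
We say that $\varphi$ has \emph{rank at least $r$} if $\E[\varphi(N)H_k(N)]=0$
for $0\leq k<r$; for $r\leq0$ this is no condition. For finite signed measures,
$\dTV(\mu,\mu')=\frac12\sup_h|\int h\,\dint(\mu-\mu')|$, where $h$ runs over the
continuous functions with $|h|\leq1$. The letter $C$ denotes constants that
depend only on the integer parameters present, never on $F$ or on a test
function.

\subsection{Wiener chaoses and Malliavin operators}
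The facts recalled here can be found in \cite[Chapter~2]{NP2012}. We work with
an isonormal Gaussian process over $\ell^2(\N)$. A \emph{kernel} of order $q$ is
an element $g$ of $\ell^2(\N^q)$, not necessarily symmetric, and $I(g)\in\WW_q$
is the multiple integral of its symmetrization. For $q=0$, $I(g)$ is the number
$g$; for $q\geq1$ it is centered. One has $\E[I(g)^2]\leq q!\|g\|^2$, with
equality for symmetric $g$.

A \emph{pairing} $\pi$ between two kernels $g,g'$ is a possibly empty set of
disjoint pairs, each made of an index position of $g$ and one of $g'$. The
contraction $g\otimes_\pi g'$ is obtained from $g\otimes g'$ by identifying the
two indices of each pair and summing over their common value. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \|g\otimes_\pi g'\|\leq\|g\|\,\|g'\|.
\end{equation}
For symmetric kernels we write $g\otimes_j g'$ when $|\pi|=j$.

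Let $D$ be the Malliavin derivative, $\Gamma(X,Y)=\langle DX,DY\rangle$, and let
$L$ be the operator that acts as $-q$ on $\WW_q$. Then
\begin{equation}\label{eq:product}
 I(g)I(g')=\sum_\pi I(g\otimes_\pi g'),\qquad
 \Gamma\bigl(I(g),I(g')\bigr)=\sum_\pi|\pi|\,I(g\otimes_\pi g').
\end{equation}
The first identity is the product formula \cite[Theorem~2.7.10]{NP2012}, with
the symmetrizations written out. The second follows from it and from
$2\Gamma(X,Y)=L(XY)-XLY-YLX$.

If $p=1$, both sides of \eqref{eq:main} vanish. From now on we fix $p\geq2$ and
$F=I(f)$, with $f$ symmetric of order $p$ and $\E[F^2]=p!\|f\|^2=1$. By
hypercontractivity, $\E[|F|^q]\leq(q-1)^{pq/2}$ for $q\geq2$. In
\eqref{eq:product} with $g=g'=f$, the $p!$ full pairings contribute
$p\cdot p!\|f\|^2=p$ to $\Gamma(F,F)$, so
\begin{equation}\label{eq:Gamma}
 \Gamma(F,F)-p=\sum_{1\leq|\pi|\leq p-1}|\pi|\,I(f\otimes_\pi f).
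\end{equation}

Let $X$ lie in a finite sum of chaoses, and let $u$ be of class $C^1$, with $u$
and $u'$ of polynomial growth. The integration by parts formula
$p\,\E[FY]=\E[\Gamma(F,Y)]$, applied to $Y=u(F)X$, and the chain rule give
\begin{equation}\label{eq:IBP}
 p\,\E\bigl[(Fu(F)-u'(F))X\bigr]
 =\E\bigl[u(F)\,\Gamma(F,X)\bigr]+\E\bigl[u'(F)\,(\Gamma(F,F)-p)X\bigr].
\end{equation}

Our small parameter will be
\[
 \eps:=\max_{1\leq j\leq p-1}\|f\otimes_jf\|.
\]
By \eqref{eq:CS}, $\eps\leq1$. The next lemma is classical
\cite[Lemma~5.2.4]{NP2012}; we recall its proof for completeness.

\begin{lemma}\label{lem:eps}
One has $\eps^2\leq\Var\Gamma(F,F)$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the projection of $F^2$ on $\WW_{2p-2j}$. Then $Y_p=1$, and
$\Gamma(F,F)-p=\sum_{j=1}^{p-1}jY_j$ by \eqref{eq:Gamma}. Taking $u(x)=x^3$ and
$X=1$ in \eqref{eq:IBP} gives
$\E[F^4]-3=\frac3p\sum_{j=1}^{p-1}j\,\E[Y_j^2]\leq\frac3p\Var\Gamma(F,F)$.
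On the other hand, $\E[Y_0^2]$ is the sum of the scalar products of $f\otimes f$
with its $(2p)!$ permuted copies. Sorting the permutations by the number $j$ of
indices that they move from the first factor to the second, we get
\[
 \E[F^4]\geq1+\E[Y_0^2]
 =3+p!^2\sum_{j=1}^{p-1}\binom pj^2\|f\otimes_jf\|^2\geq3+16\,\eps^2.\qedhere
\]
\end{proof}

\subsection{Stein's equation}

\begin{lemma}\label{lem:stein}
Let $\varphi$ be continuous, of rank at least $r\geq1$, with
$\|\varphi\|_{(d)}<\infty$. There is a function $u$ of class $C^1$ such that
\[
 xu-u'=\varphi,\qquad \|u\|_{(d)}+\|u'\|_{(d+1)}\leq C\|\varphi\|_{(d)},
\]
and $u$ and $u'$ have ranks at least $r-1$ and $r-2$ respectively.
\end{lemma}

\begin{proof}
Since $\E[\varphi(N)]=0$, the usual solution has the two expressions
\[
 u(x)=e^{x^2/2}\int_x^{\infty}\varphi(y)e^{-y^2/2}\,\dint y
 =-e^{x^2/2}\int_{-\infty}^x\varphi(y)e^{-y^2/2}\,\dint y.
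\]
Use the first with $y=x+t$ if $x\geq0$, and the second with $y=x-t$ if $x\leq0$.
In both cases,
\[
 |u(x)|\leq\|\varphi\|_{(d)}(1+|x|)^d\int_0^\infty(1+t)^de^{-t^2/2}\,\dint t.
\]
The bound on $u'=xu-\varphi$ follows. The ranks are given by Gaussian
integration by parts:
\[
 (k+1)\,\E[(uH_k)(N)]=\E[(\varphi H_{k+1})(N)],\qquad
 \E[(u'H_k)(N)]=\E[(uH_{k+1})(N)].\qedhere
\]
\end{proof}

\section{Overview of the proof}\label{s:overview}

Let $h$ be continuous with $|h|\leq1$, and let $r>M$ be an integer. Put
\[
 c_k:=\frac{\E[h(N)H_k(N)]}{k!},\qquad \varphi:=h-\sum_{k=0}^{r-1}c_kH_k.
\]
Then $|c_k|\leq1$, $\|\varphi\|_{(r)}\leq C$, and $\varphi$ has rank at least
$r$. Because $\E[H_1(F)]=\E[H_2(F)]=0$, we have
$\int h\,\dint\gam_F^M=\sum_{k=0}^Mc_k\E[H_k(F)]$. Therefore
\begin{equation}\label{eq:split}
 \E[h(F)]-\int h\,\dint\gam_F^M=\E[\varphi(F)]+\sum_{M<k<r}c_k\,\E[H_k(F)].
\end{equation}
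We will show that
\begin{equation}\label{eq:goal}
 |\E[\varphi(F)]|\leq C\eps^{r/(p+2)},\qquad
 |\E[H_k(F)]|\leq C\eps^{\lceil k/3\rceil}.
\end{equation}
The first exponent is poor. This costs nothing, since $r$ is at our disposal and
the second estimate absorbs the extra polynomial terms.

Both estimates come from iterating \eqref{eq:IBP}. Each step either spends one
unit of rank and replaces $X$ by $\Gamma(F,X)$, or spends two units and replaces
$X$ by $(\Gamma(F,F)-p)X$. Thus each unit of rank brings in one more copy of
$f$. We will see that a fixed proportion of these copies can be grouped into
contractions $f\otimes_jf$, each of norm at most $\eps$.

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{An integration by parts formula for diagrams}

\begin{definition}
A \emph{diagram} $G$ consists of vertices $1,\dots,n$, each carrying $p$
labelled legs, and of a set of edges. An edge joins two legs of different
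vertices, and each leg belongs to at most one edge. The unused legs are
\emph{free}, and the \emph{degree} of a vertex is the number of edges at it. We
call $G$ \emph{admissible} if every vertex has degree at least $1$ and no two
vertices are joined by $p$ edges. The finite set of admissible diagrams with $n$
vertices is denoted by $\GG_n$.
\end{definition}

Place a copy of $f$ at each vertex of $G$, with one index on each leg, and
contract along the edges. This yields a kernel $f_G$ with one index for each
free leg. The sums converge absolutely, by \eqref{eq:CS} applied to $|f|$, so
they may be performed in any order. We set $X_G:=I(f_G)$. The empty diagram
belongs to $\GG_0$, and for it $X_G=1$.

\begin{lemma}\label{lem:step}
Let $G\in\GG_n$. There are numbers $a_{G'}$ and $b_{G'}$, depending only on $p$,
$G$ and $G'$, with the following property. If $u$ is of class $C^1$, $u$ and
$u'$ have polynomial growth, and $\varphi=xu-u'$, then
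\begin{equation}\label{eq:step}
 \E[\varphi(F)X_G]=\sum_{G'\in\GG_{n+1}}a_{G'}\,\E[u(F)X_{G'}]
 +\sum_{G'\in\GG_{n+2}}b_{G'}\,\E[u'(F)X_{G'}].
\end{equation}
\end{lemma}

\begin{proof}
Take $X=X_G$ in \eqref{eq:IBP}. By \eqref{eq:product}, $\Gamma(F,X_G)$ is a
linear combination of variables $X_{G'}$, where $G'$ is $G$ with one new vertex,
joined to $G$ by at least one edge. By \eqref{eq:Gamma} and \eqref{eq:product},
$(\Gamma(F,F)-p)X_G$ is a linear combination of variables $X_{G'}$, where $G'$
is $G$ with two new vertices. These are joined to each other by between $1$ and
$p-1$ edges, and possibly to $G$. In both cases the coefficients do not depend
on $f$, and the new vertices have positive degree. A vertex of $G$ has at most
$p-1$ free legs, so it cannot share $p$ edges with a new vertex. Hence every
such $G'$ is admissible.
\end{proof}

\subsection{Size of a diagram}

\begin{lemma}\label{lem:size}
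For every $G\in\GG_n$,
\[
 \E[X_G^2]^{1/2}\leq\sqrt{(np)!}\;\eps^{n/(p+2)}
 \qquad\text{and}\qquad
 |\E[X_G]|\leq\eps^{\lceil n/3\rceil}.
\]
\end{lemma}

\begin{proof}
Choose a family of disjoint pairs of adjacent vertices, with as many pairs as
possible. Let $\nu$ be the number of pairs, and let $U$ be the set of the
$n-2\nu$ remaining vertices.

\smallskip
\noindent\underline{Step 1}: \emph{each pair gives a factor $\eps$.}
First contract all the edges that lie inside a pair. Since $G$ is admissible,
each pair becomes a kernel $f\otimes_jf$ with $1\leq j\leq p-1$. We now have
$\nu$ kernels of norm at most $\eps$ and $n-2\nu$ copies of $f$, and every
remaining edge joins two different kernels. Take the kernels one at a time,
contracting each with the result of the previous ones along all the edges
between them. Then \eqref{eq:CS} and $\|f\|\leq1$ give
\begin{equation}\label{eq:nu}
 \|f_G\|\leq\eps^{\nu}.
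\end{equation}

\noindent\underline{Step 2}: \emph{there are many pairs.}
By maximality, no edge joins two vertices of $U$. Moreover, if $\{a,b\}$ is one
of the pairs, there are no distinct $v,w\in U$ with $v$ adjacent to $a$ and $w$
adjacent to $b$, for otherwise we could replace $\{a,b\}$ by $\{a,v\}$ and
$\{b,w\}$. So the edges between $\{a,b\}$ and $U$ all share one endpoint, and
there are at most $p$ of them. Summing over the pairs,
\begin{equation}\label{eq:count}
 \sum_{v\in U}\deg v\leq p\,\nu.
\end{equation}

\noindent\underline{Step 3}: \emph{conclusion.}
All degrees are at least $1$, so \eqref{eq:count} gives $n-2\nu\leq p\nu$, that
is, $\nu\geq n/(p+2)$. As $f_G$ has order at most $np$, the first bound follows
from \eqref{eq:nu}. If $G$ has a free leg, then $\E[X_G]=0$. If it has none,
then $X_G$ is the number $f_G$ and all degrees equal $p$. In that case
\eqref{eq:count} gives $n-2\nu\leq\nu$, so $\nu\geq\lceil n/3\rceil$, and the
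second bound follows from \eqref{eq:nu}.
\end{proof}

\subsection{Bounding the remainder}

\begin{proposition}\label{prop:key}
Let $n,r,d\geq0$ be integers and let $G\in\GG_n$.
\begin{enumerate}[(i)]
\item If $\varphi$ is continuous, of rank at least $r$, and
$\|\varphi\|_{(d)}<\infty$, then
\[
 |\E[\varphi(F)X_G]|\leq C\,\|\varphi\|_{(d)}\,\eps^{(n+r)/(p+2)}.
\]
\item One has $|\E[H_r(F)X_G]|\leq C\,\eps^{\lceil(n+r)/3\rceil}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $r$, for all $n$ and $d$ at once. For $r=0$, both
claims follow from Lemma \ref{lem:size}; for (i), use the Cauchy--Schwarz
inequality and $\E[(1+|F|)^{2d}]\leq C$. Now let $r\geq1$.

For (i), apply \eqref{eq:step} with the function $u$ of Lemma \ref{lem:stein}.
The induction hypothesis applies to the terms of the first sum with parameters
$(n+1,r-1,d)$, and to those of the second sum with parameters
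$(n+2,\max(r-2,0),d+1)$. In both cases the first two parameters add up to at
least $n+r$. Since $\eps\leq1$, the claim follows.

For (ii), apply \eqref{eq:step} with $u=H_{r-1}$, so that $\varphi=H_r$. Here
$u'=(r-1)H_{r-2}$ if $r\geq2$, and $u'=0$ if $r=1$. By the induction hypothesis,
every term is at most $C\eps^{\lceil(n+r)/3\rceil}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} for the empty diagram gives \eqref{eq:goal}. In
\eqref{eq:split}, choose $r=\max\{M+1,(p+2)(m+1)\}$. Then $r/(p+2)\geq m+1$, and
$\lceil k/3\rceil\geq m+1$ for every $k>M\geq3m$. Using Lemma \ref{lem:eps}, we
obtain
\[
 \Bigl|\E[h(F)]-\int h\,\dint\gam_F^M\Bigr|\leq C\eps^{m+1}
 \leq C\bigl(\Var\Gamma(F,F)\bigr)^{\frac{m+1}{2}},
\]
where $C$ depends only on $p$, $m$ and $M$. Taking the supremum over $h$ proves
\eqref{eq:main}.
\end{proof}

\appendix

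\section{Proof of Proposition \ref{prop:sharp}}

Let $F_n=(2n)^{-1/2}\sum_{i=1}^n(N_i^2-1)\in\WW_2$, where the $N_i$ are
independent standard Gaussian variables. Then $\E[F_n^2]=1$ and
$\Var\Gamma(F_n,F_n)=8/n$. The cumulants $\kappa_j$ of $F_n$ are positive for
$j\geq3$, and $\kappa_3=\sqrt{8/n}$. For small $t$,
\[
 \sum_{k\geq0}\E[H_k(F_n)]\frac{t^k}{k!}=\E\bigl[e^{tF_n-t^2/2}\bigr]
 =\exp\Bigl(\sum_{j\geq3}\kappa_j\frac{t^j}{j!}\Bigr),
\]
so $\E[H_{3m}(F_n)]/(3m)!\geq(\kappa_3/6)^m/m!$. If $M<3m$, the density of
$\gam_{F_n}^{3m}-\gam_{F_n}^{M}$ is therefore the Gaussian density times a
polynomial of degree $3m$ whose leading coefficient is at least a constant times
$n^{-m/2}$. All norms on the polynomials of degree at most $3m$ are equivalent,
so $\dTV(\gam_{F_n}^{3m},\gam_{F_n}^{M})\geq c_m n^{-m/2}$ for some $c_m>0$.
Theorem \ref{thm:main} with degree $3m$ now gives
\[
 \dTV(\prob_{F_n},\gam_{F_n}^{M})\geq c_m\,n^{-m/2}-C\,n^{-(m+1)/2},
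\]
which is incompatible with \eqref{eq:main} for large $n$. \qed

\end{document}
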